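\documentclass[a4paper,12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in,nohead]{geometry}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Esp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}

\title{\bf Excursions and chords of the integrated\\ Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jacob showed that the stationary excursion measure of the integrated
Brownian motion is obtained by launching the process from zero with
initial velocity distributed as $|u|\,du$, and that this measure is
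invariant under time-reversal. We prove both statements by applying a
one-dimensional change of variables twice, first to the initial position
and then to the initial velocity. The proof needs no transition density
and no result from excursion theory. It also describes the excursion
conditioned on its lifetime.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Jacob a montr\'e que la mesure d'excursion stationnaire du mouvement
brownien int\'egr\'e s'obtient en lan\c{c}ant le processus de z\'ero avec
une vitesse distribu\'ee selon $|u|\,du$, et qu'elle est invariante par
retournement du temps. Nous d\'emontrons ces deux \'enonc\'es par un
m\^eme changement de variable, appliqu\'e \`a la position puis \`a la
vitesse initiale. La preuve d\'ecrit aussi l'excursion conditionn\'ee par
sa dur\'ee de vie.
\end{abstract}
\selectlanguage{english}

\vspace{9pt}\noindent{\bf Key words.} Langevin process, excursion measure,
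time-reversal, area formula, Rice formula.

\section{Introduction}

Let $B$ be a standard Brownian motion. The Langevin process with initial
position $x$ and initial velocity $u$ is
$$Y_t=x+ut+I_t,\qquad\text{where } I_t=\int_0^t B_r\,dr .$$
It is stationary when $(x,u)$ is distributed according to the Lebesgue
measure on $\Real^2$. The mean number of excursions away from $0$ per unit
time then defines a measure $Q_{ex}$ on paths, the stationary excursion
measure of Pitman \cite{Pitman}.

The main theorem of Jacob \cite{Jacob} identifies $Q_{ex}$ and states that
it is invariant under time-reversal. His proof, the only one we know of,
derives a duality from the explicit transition densities, and uses it to
show that a two-sided version of the process is stationary and reversible.
It then combines Pitman's formula for the excursion straddling a fixed time
with Lachal's description \cite{Lachal} of the last zero before time $T$
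and of the excursion that follows, and lets $T\to\infty$.

The aim of this note is to prove the theorem without any of these
ingredients. We freeze the Brownian path. The zeros of $Y$ are then the
times at which a straight line meets the graph of $I$, and an excursion
corresponds to a chord of this graph. A first substitution replaces the
position $x$ by the starting time of the excursion, and identifies
$Q_{ex}$. A second one replaces the initial velocity by the lifetime, and
gives a formula in which the two ends of the chord play the same role.

The method comes from the theory of level crossings. The substitution is
the one-dimensional area formula, which goes back to Banach \cite{Banach}.
It is a classical route to the Rice formula and to the Palm measure of the
crossings, see Geman and Horowitz \cite{GH}, Z\"ahle \cite{Zahle} and the
book \cite{AW}. The bias by the speed at a crossing appears in Kac and
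Slepian \cite{KS}. Our formula (\ref{chord}) is an analogue of the
Durbin--Rychlik formula for the gap between consecutive zeros of a smooth
Gaussian process (see \cite{Lindgren} and \cite[Lemma 2.7]{FM}), and its
Jacobian is that of the chord formulas of integral geometry \cite{Santalo}.
For random walks, related invariance and reversal properties are due to
Mijatovi\'c and Vysotsky \cite{MV}. In a Rice formula, the delicate step is
usually to pass from almost every level to a prescribed one. Our
observation is that this step can be skipped here, both times, because the
definition of $Q_{ex}$ already integrates over $x$ and $u$. None of the
results just cited is assumed below.

\section{Preliminaries}

We write $\Prob$ and $\Esp$ for probability and expectation with respect to
$B$, and $W_t=u+B_t$ for the velocity of $Y$. The stationary process is
governed by the $\sigma$-finite measure
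$\Prob_\lambda=dx\otimes du\otimes\Prob$, whose integral is written
$\Esp_\lambda$. In \cite{Jacob} the process is also extended to negative
times, but these do not enter the definition of $Q_{ex}$.

For $v\in\Real$, let $e(v,B)$ be the path $s\mapsto vs+\int_0^sB_r\,dr$
killed at its lifetime $\zeta$, the infimum of its positive zeros. If
$v\neq0$, then $\zeta>0$, and the law of $e(v,B)$ is denoted by
$\Prob^\partial_{0,v}$. Throughout, $F$ is a nonnegative measurable
functional of a killed path, so that Tonelli's theorem justifies every
exchange of integrals.

For fixed $t\ge0$, the process $B^t=(B_{t+r}-B_t)_{r\ge0}$ is a standard
Brownian motion, and
\begin{equation}\label{shift}
Y_{t+s}=Y_t+(u+B_t)s+\int_0^sB^t_r\,dr,\qquad s\ge0 .
\end{equation}

We shall use two classical facts, which we prove for completeness. The
first is the area formula.

\begin{lemma}\label{area}
Let $f$ be a $C^1$ function on an open interval $J$. Then $f(\{f'=0\})$ has
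Lebesgue measure zero, and for every nonnegative Borel function $g$ on $J$,
$$\int_\Real\ \sum_{t\in J:\,f(t)=a}g(t)\ da=\int_J g(t)\,|f'(t)|\,dt .$$
\end{lemma}

\begin{proof}
Let $K\subset J$ be a bounded open interval and $\eps>0$. The set
$K\cap\{|f'|<\eps\}$ is a countable disjoint union of intervals on which
$f$ is $\eps$-Lipschitz, so its image has measure at most $\eps|K|$.
Letting $\eps\to0$ and exhausting $J$ gives the first claim. We may
therefore replace $J$ by $\{f'\ne0\}$ on both sides of the formula. On each
component of this open set, $f$ is strictly monotone and the formula is the
substitution $a=f(t)$. Now sum over the components.
\end{proof}

The second ensures that excursions end, so that they can be reversed.

\begin{lemma}\label{return}
Almost surely, $e(v,B)$ has a finite lifetime for every $v\in\Real$.
\end{lemma}

\begin{proof}
By scaling, $\Prob(I_n>n^{3/2})=\Prob(I_1>1)>0$ for all $n\ge1$. With
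positive probability, then, $I_n>n^{3/2}$ infinitely often, and the event
$A=\{\limsup_{s\to\infty}I_s/s=+\infty\}$ occurs. By (\ref{shift}), $A$ is
determined by $B^n$ for every $n$, so $\Prob(A)=1$ by Kolmogorov's
zero--one law. By symmetry, $\liminf_{s\to\infty}I_s/s=-\infty$ almost
surely. Hence the continuous function $s\mapsto I_s/s$ takes every real
value on $(0,\infty)$, and in particular the value $-v$.
\end{proof}

\section{Excursions of the stationary process}

\subsection{The excursion measure and its time-reversal}

When $Y_t=0$, let $e^t$ be the path $s\mapsto Y_{t+s}$ killed at its first
return to $0$. By (\ref{shift}),
\begin{equation}\label{et}
e^t=e(u+B_t,B^t).
\end{equation}
For given $u$ and $B$, the first claim of Lemma \ref{area}, applied to
$t\mapsto-ut-I_t$, shows that $Y$ and $W$ have no common zero for almost
every $x$. Thus, $\Prob_\lambda$-almost everywhere, the zeros of $Y$ are
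isolated and each of them starts an excursion. They can be listed as
successive hitting times, which makes the following sum measurable.

\begin{definition}
The stationary excursion measure $Q_{ex}$ is defined by
$$Q_{ex}(F)=\Esp_\lambda\Big[\sum_{0<t<1:\,Y_t=0}F(e^t)\Big].$$
\end{definition}

For a path $y$ with finite lifetime $\zeta$, put
$\widehat y_s=y_{\zeta-s}$, $0\le s\le\zeta$. We can now state
\cite[Theorem 1]{Jacob}.

\begin{theorem}[Jacob]\label{main}
1) We have
\begin{equation}\label{mixture}
Q_{ex}=\int_{-\infty}^{+\infty}|v|\,\Prob^\partial_{0,v}\,dv .
\end{equation}

2) The lifetime is finite $Q_{ex}$-almost everywhere, and the map
$y\mapsto\widehat y$ preserves $Q_{ex}$.
\end{theorem}

In particular, the final velocity under $Q_{ex}$ has the same distribution
$|v|\,dv$ as the initial one. This consequence is also checked in
\cite{Jacob} from a formula of McKean \cite{McKean}.

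\begin{proof}[Proof of Theorem \ref{main}]
1) Fix $B$ and $u$, and let $f(t)=-ut-I_t$ on $(0,1)$. Then $Y_t=0$ if and
only if $f(t)=x$, and $|f'(t)|=|u+B_t|$. Since the right-hand side of
(\ref{et}) does not involve $x$, Lemma \ref{area} gives
$$\int_\Real\ \sum_{0<t<1:\,Y_t=0}F(e^t)\ dx
=\int_0^1|u+B_t|\,F\big(e(u+B_t,B^t)\big)\,dt .$$
Integrate over $u$, put $v=u+B_t$ for fixed $t$ and $B$, and take
expectations:
$$Q_{ex}(F)=\int_0^1dt\int_\Real|v|\,\Esp\big[F(e(v,B^t))\big]\,dv
=\int_\Real|v|\,\Esp\big[F(e(v,B))\big]\,dv,$$
because $B^t$ has the law of $B$. This is (\ref{mixture}).

\medskip
2) The lifetime is finite by (\ref{mixture}) and Lemma \ref{return}. For
$\ell>0$, let $b^\ell$ be the difference between $I$ and its chord over
$[0,\ell]$, regarded as a path with lifetime $\ell$:
$$b^\ell_s=I_s-\frac s\ell\,I_\ell,\qquad 0\le s\le\ell .$$
Let $\mathcal E$ be the set of $C^1$ paths $(y_s)_{0\le s\le\zeta}$ with no
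zero in $(0,\zeta)$. With a dot denoting the derivative in $s$, put
$$w(y)=|\dot y_0|\,|\dot y_\zeta|\,\un_{\mathcal E}(y).$$

Fix $B$ satisfying the conclusion of Lemma \ref{return}, and this time let
$f(\ell)=-I_\ell/\ell$ on $(0,\infty)$. Then
$$f(\ell)=\dot b^\ell_0,\qquad
f'(\ell)=-\frac1\ell\Big(B_\ell-\frac{I_\ell}\ell\Big)
=-\frac{\dot b^\ell_\ell}{\ell}.$$
The path $s\mapsto vs+I_s$ vanishes at $\ell$ if and only if $f(\ell)=v$,
and in that case it coincides with $b^\ell$ on $[0,\ell]$. For $v\ne0$,
exactly one such $\ell$ satisfies $b^\ell\in\mathcal E$, namely the
lifetime of $e(v,B)$. Hence
$$|v|\,F\big(e(v,B)\big)=\sum_{\ell>0:\,f(\ell)=v}
|\dot b^\ell_0|\,\un_{\mathcal E}(b^\ell)\,F(b^\ell).$$
Integrate over $v$ by Lemma \ref{area} and take expectations. In view of
(\ref{mixture}), we obtain
\begin{equation}\label{chord}
Q_{ex}(F)=\int_0^\infty\Esp\big[w(b^\ell)\,F(b^\ell)\big]\,\frac{d\ell}{\ell}.
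\end{equation}

Since $w(\widehat y)=w(y)$, it remains to check that $b^\ell$ and its
time-reversal have the same law for each $\ell$. The process
$(B_\ell-B_{\ell-r})_{0\le r\le\ell}$ is a standard Brownian motion. Its
integral is $\widetilde I_s=sB_\ell-I_\ell+I_{\ell-s}$, and subtracting the
chord gives
$$\widetilde I_s-\frac s\ell\,\widetilde I_\ell
=I_{\ell-s}-\frac{\ell-s}{\ell}\,I_\ell=b^\ell_{\ell-s}.$$
As a process in $s$, the left-hand side has the law of $b^\ell$, which ends
the proof.
\end{proof}

\noindent{\bf Remark.} The proof of 1) uses only that $B$ is continuous,
starts from $0$ and has stationary increments, provided infinite lifetimes
are allowed. Without Lemma \ref{return}, the proof of 2) still shows that
the restriction of $Q_{ex}$ to $\{\zeta<\infty\}$ is reversible, as soon as
$(B_\ell-B_{\ell-r})_{r\le\ell}$ has the law of $(B_r)_{r\le\ell}$ for
every $\ell$. Both statements therefore hold when the velocity is a
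fractional Brownian motion.

\subsection{Conditioning on the lifetime}

Formula (\ref{chord}) is a disintegration of $Q_{ex}$ according to the
lifetime, and scaling puts it in product form. For a path $y$ with lifetime
$1$, write $S_\ell\,y=(\ell^{3/2}y_{s/\ell})_{0\le s\le\ell}$.

\begin{corollary}
The constant $c=\Esp[w(b^1)]$ is positive and finite, and
\begin{equation}\label{product}
Q_{ex}(F)=\int_0^\infty\Esp\big[w(b^1)\,F(S_\ell\,b^1)\big]\,d\ell .
\end{equation}
Thus $Q_{ex}(\zeta\in d\ell)=c\,d\ell$ and, given $\zeta=\ell$, the
excursion is the image under $S_\ell$ of a path whose law has density $w/c$
with respect to the law of $b^1$.
\end{corollary}

\begin{proof}
By Brownian scaling, $b^\ell$ has the law of $S_\ell\,b^1$. Since
$w(S_\ell\,y)=\ell\,w(y)$, formula (\ref{chord}) becomes (\ref{product}).
The constant $c$ is finite because $\dot b^1_0$ and $\dot b^1_1$ are
Gaussian, and it is positive because $Q_{ex}\neq0$ by (\ref{mixture}).
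\end{proof}

\end{document}
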